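\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mr}{M}
\newcommand{\Auts}{\operatorname{Aut}_{\mathrm{super}}}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathbf J}
\newcommand{\kk}{\Bbbk}
\newcommand{\ov}{\overline}

\title[Automorphisms of the super Jordan plane]{An elementary determination of the automorphisms of the super Jordan plane}
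\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be the super Jordan plane over a field $\kk$ of characteristic zero. De Araujo, Bagio, Baltazar, Santana and Vinciguerra recently proved that $\Aut\B=\Inn\B\rtimes\Auts\B$, by means of the Cannings--Holland theorem on invertible bimodules over rings of differential operators. We give a short, self-contained proof that works directly over $\kk$. It constructs the conjugating unit from a single column vector, which is supplied by the division algorithm in an Ore extension of $\kk(w)$. The classification of super-automorphisms due to Andruskiewitsch and Dumas is recovered as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Automorphism groups of noncommutative algebras are known explicitly in relatively few cases, the classical one being Dixmier's theorem on the first Weyl algebra \cite{Dix}. Another is the Jordan plane
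\[
\J=\kk\langle w,s\rangle/(sw-ws-w^2)
\]
over a field $\kk$ of characteristic zero. By a result of Shirikov \cite{Sh}, its automorphisms are the substitutions $w\mapsto cw$, $s\mapsto cs+q(w)$, with $c\in\kk^\times$ and $q$ a polynomial.

In their work on Nichols algebras of finite Gelfand--Kirillov dimension, Andruskiewitsch, Angiono and Heckenberger \cite{AAH} found a companion of $\J$, the \emph{super Jordan plane}
\[
\B=\kk\langle x,y\rangle/(x^2,\ yw-wy-xw),\qquad w:=xy+yx.
\]
It contains a copy of $\J$, with $s=y^2$. Unlike $\J$, it has nonscalar units, such as $1+x$. Its finite-dimensional modules were studied in \cite{ABDF} and its Hochschild cohomology in \cite{RS}. Lu \cite{Lu} determined its prime spectrum by showing that $\B[w^{-1}]$ is a $2\times2$ matrix ring over a localized Weyl algebra.

Declaring $x$ and $y$ odd makes $\B$ a superalgebra. Andruskiewitsch and Dumas \cite[Theorem~5.3]{AD} proved that the group $\Auts\B$ of parity-preserving automorphisms consists of the maps
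\begin{equation}\label{eq:sigma}
\sigma_{p,\mu}(x)=\mu x,\qquad \sigma_{p,\mu}(y)=\mu y+p(w)x,
\qquad p\in\kk[t],\quad\mu\in\kk^\times.
\end{equation}
The whole automorphism group was then found by de Araujo, Bagio, Baltazar, Santana and Vinciguerra \cite[Theorem~A]{ABBSV}. The purpose of this note is to give a simpler proof of their theorem.

\medskip
\noindent\textbf{Theorem A.} \emph{Over every field $\kk$ of characteristic zero,
\[
\Aut\B=\Inn\B\rtimes\Auts\B .
\]
More precisely, $\Auts\B$ consists of the maps \eqref{eq:sigma}, and each automorphism of $\B$ equals $\Ad_U\circ\,\sigma_{p,\mu}$ for a unique inner automorphism $\Ad_U$ and a unique pair $(p,\mu)$.}
\medskip

The only earlier proof we know is that of \cite{ABBSV}. There, $\B$ is embedded in $\Mr_2(\J)$, and an automorphism is extended to this ring through the classical ring of quotients. The extension gives a projective $\J$-module, which must be shown to be free. For this, its localization at $w$ is made into an invertible bimodule, a theorem of Cannings and Holland \cite[Corollary~1.13]{CH} is applied over an algebraically closed field, and freeness is brought back to $\J$ by a valuation argument. The proof also uses the action on $(x)/(x)^2$, the classifications of \cite{Sh} and \cite{AD}, and finally Galois descent.

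We keep the matrix embedding and need none of the other steps. The point is to invert all nonzero polynomials in $w$, and not only its powers. This turns $\J$ into a principal right ideal domain $R$, over which freeness is automatic. Given $\varphi\in\Aut\B$, the column space of the matrix $\varphi(x)$ over $R$ is generated by one vector $v$, and we scale $v$ so that its coefficients are coprime polynomials in $w$. This normalization alone forces $\varphi(w)v=v\,cw$ and $\varphi(y^2)v=v(cs+q(w))$. The unit in Theorem~A is then the matrix
\[
U=\bigl(\,v\ \big|\ \mu^{-1}\varphi(y)v\,\bigr).
\]
Beyond textbook facts on Ore extensions and matrix rings, everything we use is proved below.

Several ingredients come from earlier work. The matrix model (Lemma~\ref{lem:model}), the invariance of the ideal $(x)$, and the idea of recognizing the conjugating matrix by reduction modulo $w$ are from \cite[Section~4]{ABBSV}; a localized form of the model is \cite[Lemma~2.1]{Lu}. Passing to rational coefficients in order to find a generator is a standard device for ideals of rings of differential operators; see \cite[Lemma~4.2]{St} and \cite[Section~4]{BW}. Building a conjugating matrix from the images of one vector is the method of the constructive proof of the Skolem--Noether theorem in \cite{SvW}. Our contribution is Proposition~\ref{prop:vector} and the direct route from it to Theorem~A.

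Section~2 collects the basic properties of the two planes and sets up the matrix model. Section~3 contains the proof of Theorem~A and an example.

\subsection*{Notations and Conventions}
The field $\kk$ has characteristic zero and is otherwise arbitrary. Algebras are unital and their homomorphisms are $\kk$-linear. For an algebra $A$, the symbols $A^\times$ and $Z(A)$ stand for its unit group and its center. We put $[a,b]=ab-ba$ and $\Ad_U(a)=UaU^{-1}$. The $e_{ij}$ are the matrix units, $e_1,e_2$ are the standard columns, and $(v\mid v')$ is the matrix with columns $v$ and $v'$. An element $a\in A$ is identified with $\operatorname{diag}(a,a)\in\Mr_2(A)$. Matrices act on columns from the left, and $A$ acts on them from the right.

\section{The two Jordan planes}

\subsection{The Jordan plane and its rational extension}

We view $\J$ as an Ore extension and enlarge its coefficient ring:
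\[
\J=\kk[w][s;\delta]\ \subset\ R:=\kk(w)[s;\delta],
\qquad [s,f]=\delta(f)=w^2f'\quad (f\in\kk(w)).
\]
The following facts are standard; see \cite[Chapter~2]{GW}. Each element of $R$ is uniquely a finite sum $\sum_j s^jf_j$ with $f_j\in\kk(w)$, and it lies in $\J$ exactly when all $f_j$ lie in $\kk[w]$. The degree in $s$ is additive, so $R$ is a domain and $\J^\times=\kk^\times$. By the division algorithm, every right ideal of $R$ is principal. In particular $R$ is right Noetherian, so
\begin{equation}\label{eq:hopf}
\text{every surjective endomorphism of the right $R$-module $R^{\oplus2}$ is bijective.}
\end{equation}
Finally, $sw=w(s+w)$ and $ws=(s-w)w$ give $w\J=\J w$, and $\J/\J w=\kk[s]$.

The next lemma is well known.

\begin{lemma}\label{lem:jordan}
\begin{enumerate}[\rm (i)]
\item The centralizer of $w$ in $R$ is $\kk(w)$, and $Z(\J)=\kk$.
\item Every nonzero two-sided ideal of $\J$ contains a power of $w$.
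\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in R$ has leading term $s^nf$ with $n\geq1$, then $[a,w]$ has leading term $ns^{n-1}w^2f\neq0$. This gives the centralizer of $w$. A central element of $\J$ is therefore some $f\in\kk[w]$ with $w^2f'=[s,f]=0$, and (i) follows.

The same computation shows that a nonzero ideal $\mathfrak a$ of $\J$ meets $\kk[w]$ nontrivially. Let $f$ be the monic generator of $\mathfrak a\cap\kk[w]$. Since $[s,f]\in\mathfrak a$, the polynomial $f$ divides $w^2f'$. A monic irreducible factor of $f$ other than $w$ would have smaller multiplicity in $w^2f'$ than in $f$. Hence $f$ is a power of $w$.
\end{proof}

\subsection{The super Jordan plane}

\begin{definition}
The \emph{super Jordan plane} $\B$ has generators $x,y$ and relations $x^2=0$ and $[y,w]=xw$, where $w=xy+yx$. We write $I$ for the two-sided ideal generated by $x$, so that $\B/I$ is the polynomial ring $\kk[y]$.
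\end{definition}

In $\B$ we have
\begin{equation}\label{eq:rels}
xw=wx,\qquad y^2x=x(y^2+w),\qquad [y^2,w]=w^2.
\end{equation}
Indeed, both sides of the first identity equal $xyx$. The second restates $[y,w]=xw$, because $[y,w]=y^2x-xy^2$. For the third, $wy=(y-x)w$ gives $[y^2,w]=yxw+xwy=yxw+xyw=w^2$.

Put $x'=\mu x$ and $y'=\mu y+p(w)x$. Then $x'^2=0$, $x'y'+y'x'=\mu^2w$ and $[y',\mu^2w]=x'\mu^2w$. So \eqref{eq:sigma} defines a parity-preserving endomorphism of $\B$. Evaluating on generators, we find
\[
\sigma_{p,\mu}\,\sigma_{r,\nu}=\sigma_{\nu p(t)+\mu r(\mu^2t),\ \mu\nu},\qquad \sigma_{0,1}=\id .
\]
Thus the maps $\sigma_{p,\mu}$ form a subgroup of $\Auts\B$, as in \cite[Lemma~5.2]{AD}.

\subsection{The matrix model}

Let $T=\Mr_2(\J)$ and $V=\J^{\oplus2}$. Note that $wT=Tw$ is a two-sided ideal of $T$. A bar denotes entrywise reduction modulo $w$, so that $\ov T=\Mr_2(\kk[s])$ acts on $\ov V=V/Vw=\kk[s]^{\oplus2}$.

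\begin{lemma}\label{lem:model}
There is an injective algebra map $\B\to T$ given by
\[
x\longmapsto X=\begin{pmatrix}0&w\\0&0\end{pmatrix},\qquad
y\longmapsto Y=\begin{pmatrix}0&s\\1&0\end{pmatrix}.
\]
It sends $w$ to $w$ and $y^2$ to $s$. Identifying $\B$ with its image, we have:
\begin{enumerate}[\rm (i)]
\item $I=wT$ and $\B=\{b\in T:\ov b\in\kk[\ov Y]\}$;
\item $\ov V$ is a free module with basis $e_1$ over the polynomial ring $\kk[\ov Y]=\B/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X^2=0$, $Y^2=s$ and
\begin{equation}\label{eq:units}
X=we_{12},\qquad XY=we_{11},\qquad YX=we_{22},\qquad YXY=we_{21}.
\end{equation}
Hence $XY+YX=w$ and $Y^2X-XY^2=w^2e_{12}=Xw$, so the map exists.

By \eqref{eq:rels}, the subalgebra $\J'$ of $\B$ generated by $w$ and $y^2$ is spanned by the elements $w^iy^{2j}$. It is therefore mapped isomorphically onto $\J$. The subspace $\J'+\J'x+\J'y+\J'xy$ contains $1$. It is stable under right multiplication by $x$ and $y$, because
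\[
x^2=0,\qquad yx=w-xy,\qquad xyx=wx,\qquad xy^2=(y^2-w)x.
\]
So it equals $\B$ (cf.\ \cite[Proposition~2.3]{ABDF}). For $a,b,c,d\in\J$, the matrix
\[
a+bX+cY+dXY=\begin{pmatrix}a+dw&bw+cs\\c&a\end{pmatrix}
\]
vanishes only if $a=b=c=d=0$. This proves injectivity.

Since $X\in wT$, we have $I\subseteq wT$. Conversely, the four matrices \eqref{eq:units} lie in $I$ and span $wT$ as a left $\J$-module. Thus $I=wT$, and (i) follows from $\B=\kk[y]+I$. Part (ii) holds because $\ov Y^{2n}e_1=s^ne_1$ and $\ov Y^{2n+1}e_1=s^ne_2$.
\end{proof}

From now on the elements of $\B$ are regarded as matrices. In particular they act on $V$ and on $R^{\oplus2}$, and this action commutes with right multiplication.

\section{Automorphisms of \texorpdfstring{$\B$}{B}}

Fix $\varphi\in\Aut\B$. We first find a vector adapted to $\varphi$, then build from it an element intertwining $\varphi$ with some $\sigma_{p,\mu}$, and then check that this element is invertible.

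\subsection{A common eigenvector}

\begin{lemma}\label{lem:ideal}
We have $\varphi(I)=I$ and $\varphi(w)V=Vw$.
\end{lemma}

\begin{proof}
As $x^2=0$ and $\B/I$ is a domain, $I$ is the ideal generated by all nilpotent elements. Hence $\varphi(I)=I$. From $I=wT=Tw$ we get $wI=I^2=Tw^2$, and so
\[
\varphi(w)Tw=\varphi(wI)=\varphi(I^2)=I^2=Tw^2 .
\]
Cancel $w$ on the right and take first columns.
\end{proof}

\begin{proposition}\label{prop:vector}
There exist $v\in V\setminus Vw$, $c\in\kk^\times$ and $q\in\kk[w]$ such that
\begin{equation}\label{eq:vector}
\varphi(x)v=0,\qquad \varphi(w)v=v\,cw,\qquad \varphi(y^2)v=v(cs+q).
\end{equation}
\end{proposition}

\begin{proof}
Consider the nonzero right $R$-module $L=\varphi(x)R^{\oplus2}$. Since $\varphi(x)L=0$, a nonzero row of $\varphi(x)$ gives a nontrivial linear equation satisfied by the two coordinates of every element of $L$. As $R$ is a domain, one of the two coordinate projections is injective on $L$. So $L$ is isomorphic to a right ideal of $R$, and therefore $L=vR$ for some $v\neq0$. Clearly $\varphi(x)v=0$, and $r\mapsto vr$ is injective on $R$.

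Write both entries of $v$ in the form $\sum_js^jf_j$. After multiplying $v$ on the right by an element of $\kk(w)^\times$, we may assume that all the coefficients $f_j$, taken together, are polynomials with greatest common divisor $1$. Then
\begin{equation}\label{eq:primitive}
vf\in V\iff f\in\kk[w],\qquad\text{for } f\in\kk(w).
\end{equation}
Taking $f=1$ and $f=w^{-1}$ shows that $v\in V\setminus Vw$.

By Lemma~\ref{lem:ideal}, $\varphi(w)$ is surjective on $R^{\oplus2}$, hence bijective by \eqref{eq:hopf}. The first two identities in \eqref{eq:rels} now give $\varphi(w)L=L$ and $\varphi(y^2)L\subseteq L$. Thus
\[
\varphi(w)v=va,\qquad \varphi(y^2)v=vb,
\]
with $a,b\in R$ and $aR=R$. By degree, $a\in\kk(w)^\times$.

We apply \eqref{eq:primitive} three times. First, $va\in\varphi(w)V=Vw$, so $aw^{-1}\in\kk[w]$. Second,
\[
\varphi(w)(va^{-1}w)=vw\in Vw=\varphi(w)V,
\]
so $va^{-1}w\in V$ by injectivity, and $a^{-1}w\in\kk[w]$. Hence $a=cw$ with $c\in\kk^\times$.

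Applying $[\varphi(y^2),\varphi(w)]=\varphi(w)^2$ to $v$ gives $[b,a]=a^2$, that is, $[b-cs,w]=0$. By Lemma~\ref{lem:jordan}(i), $q:=b-cs$ lies in $\kk(w)$. Since $vq=\varphi(y^2)v-v\,cs\in V$, the third application of \eqref{eq:primitive} yields $q\in\kk[w]$.
\end{proof}

\subsection{The conjugating unit}

\begin{proposition}\label{prop:intertwiner}
There exist $U\in\B\setminus I$, $p\in\kk[t]$ and $\mu\in\kk^\times$ such that
\begin{equation}\label{eq:intertwine}
\varphi(b)\,U=U\,\sigma_{p,\mu}(b)\qquad\text{for all } b\in\B.
\end{equation}
\end{proposition}

\begin{proof}
Since $\varphi$ induces an automorphism of $\B/I=\kk[\ov Y]$, we have $\ov{\varphi(y)}=\mu\ov Y+\lambda$ with $\mu\in\kk^\times$ and $\lambda\in\kk$. Let $v,c,q$ be as in Proposition~\ref{prop:vector}. By Lemma~\ref{lem:model}(ii), $\ov v=f(\ov Y)e_1$ for a nonzero polynomial $f$. Reduce the last equation of \eqref{eq:vector} modulo $w$, use $s=\ov Y^2$, and cancel $f(\ov Y)e_1$. We obtain
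\[
(\mu\ov Y+\lambda)^2=c\ov Y^2+q(0).
\]
Therefore $c=\mu^2$, $\lambda=0$ and $q(0)=0$. Write $q=\mu w\,p(w)$ and define
\[
U=\bigl(\,v\ \big|\ \mu^{-1}\varphi(y)v\,\bigr)\in T.
\]
Then $\ov U=\bigl(f(\ov Y)e_1\mid f(\ov Y)\ov Ye_1\bigr)=f(\ov Y)$, so $U\in\B\setminus I$ by Lemma~\ref{lem:model}(i).

From $xy=w-yx$ and \eqref{eq:vector} we get $\varphi(x)\varphi(y)v=v\,\mu^2w$. Hence
\begin{align*}
\varphi(x)U&=\bigl(\,0\ \big|\ v\,\mu w\,\bigr)
=U\begin{pmatrix}0&\mu w\\0&0\end{pmatrix}=U\,\sigma_{p,\mu}(x),\\
\varphi(y)U&=\bigl(\,\varphi(y)v\ \big|\ v(\mu s+wp(w))\,\bigr)
=U\begin{pmatrix}0&\mu s+wp(w)\\ \mu&0\end{pmatrix}=U\,\sigma_{p,\mu}(y).
\end{align*}
As $x$ and $y$ generate $\B$, this proves \eqref{eq:intertwine}.
\end{proof}

\begin{lemma}\label{lem:unit}
If $U\in\B\setminus I$ satisfies $IU=UI$, then $U\in\B^\times$.
\end{lemma}

\begin{proof}
Since $I$ is a two-sided ideal of $T$, so is $IU=UI$, and it contains $Uw\neq0$. It thus has the form $\Mr_2(\mathfrak a)$ for a nonzero ideal $\mathfrak a$ of $\J$. By Lemma~\ref{lem:jordan}(ii), we can write $UW=w^n$ with $W\in T$ and $n\geq0$. Take $n$ minimal.

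By Lemma~\ref{lem:model}(ii), the nonzero element $\ov U\in\kk[\ov Y]$ acts injectively on $\ov V$. If $n>0$, then $\ov U\,\ov W=0$, so $W\in Tw$, and cancelling $w$ contradicts minimality. Thus $UW=1$, and $WU=1$ by \eqref{eq:hopf}. Now $\ov U$ acts bijectively on $\ov V\simeq\kk[\ov Y]$, so $\ov U\in\kk^\times$. Then $\ov W\in\kk^\times$ as well, and $W\in\B$ by Lemma~\ref{lem:model}(i).
\end{proof}

\subsection{Proof of Theorem A}

It remains to see that the two subgroups meet trivially.

\begin{lemma}\label{lem:intersection}
$\Inn\B\cap\Auts\B=\{\id\}$.
\end{lemma}

\begin{proof}
We first recall why $Z(\B)=\kk$. A central element commutes with $w$ and $s$, so its entries lie in $Z(\J)=\kk$. It also commutes with the matrices \eqref{eq:units}, so it is a scalar.

Let $U\in\B^\times$ be such that $\Ad_U$ preserves parity. Then $\Ad_U$ commutes with the parity automorphism $\varepsilon=\sigma_{0,-1}$. Hence $\Ad_{\varepsilon(U)}=\Ad_U$, and $\varepsilon(U)=\lambda U$ for some $\lambda\in\kk^\times$. The unit $\ov U$ of the polynomial ring $\B/I$ is a nonzero scalar, so reduction modulo $I$ gives $\lambda=1$. Now $\varepsilon$ is conjugation by $\operatorname{diag}(1,-1)$, as one sees on $X$ and $Y$. Thus $U$ is diagonal, with diagonal entries in $\J^\times=\kk^\times$. These entries are equal because $\ov U$ is a scalar. So $U\in\kk^\times$ and $\Ad_U=\id$.
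\end{proof}

\begin{proof}[Proof of Theorem A]
Given $\varphi\in\Aut\B$, take $U,p,\mu$ from Proposition~\ref{prop:intertwiner}. By Lemma~\ref{lem:ideal}, both $\varphi$ and $\sigma_{p,\mu}$ map $I$ onto itself, so \eqref{eq:intertwine} gives $IU=UI$. By Lemma~\ref{lem:unit}, $U\in\B^\times$, and \eqref{eq:intertwine} becomes
\[
\varphi=\Ad_U\circ\,\sigma_{p,\mu}.
\]
Since $\Inn\B$ is normal in $\Aut\B$, Lemma~\ref{lem:intersection} gives $\Aut\B=\Inn\B\rtimes\Auts\B$. In particular the two factors are unique, and $(p,\mu)$ can be read off from the matrices $\sigma_{p,\mu}(x)$ and $\sigma_{p,\mu}(y)$. Finally, if $\varphi\in\Auts\B$, uniqueness forces $\varphi=\sigma_{p,\mu}$.
\end{proof}

The proof computes both factors. We illustrate this on the automorphism treated in \cite[Section~4.5]{ABBSV}.

\begin{example}
With $h=2s+w^2$, that automorphism is given by
\[
\varphi(x)=\begin{pmatrix}-2w^2&2w\\-2w^3&2w^2\end{pmatrix},\qquad
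\varphi(y)=\begin{pmatrix}-hw&h\\2-whw&wh\end{pmatrix}.
\]
The columns of $\varphi(x)$ generate $vR$, where $v=e_1+e_2w$ satisfies \eqref{eq:primitive}. We find $\ov{\varphi(y)}=2\ov Y$, $\varphi(y)v=2e_2$ and $\varphi(y^2)v=v(4s+2w^2)$. Hence $\mu=2$, $p(t)=t$ and $U=(v\mid e_2)=1+yxy$, so that $\varphi=\Ad_{1+yxy}\circ\,\sigma_{t,2}$.
\end{example}

\section*{Declaration on the use of AI tools}

This note, including its proofs, was written by an AI system. It has not been refereed.

\end{document}
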